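\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\varepsilon}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Collapse for the double critical NLS]{Finite-time collapse and a universal blowup rate for the mass-energy double critical NLS}
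\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of
\[
(i\partial_t+\Delta)u=-|u|^{\frac4{d-2}}u+|u|^qu,\qquad d\ge5,\quad \tfrac4d\le q<\tfrac4{d-2},
\]
above the energy of the Aubin--Talenti function $W$. We prove that every $H^1$ solution that stays close to concentrated copies of $W$ blows up in finite time as a single bubble. Such solutions exist with smooth, compactly supported data and energy arbitrarily close to the threshold. We then prove that all single-bubble blowup solutions with $H^2$ data concentrate at the same explicit rate. In the double critical case $q=\frac4d$ the rate is $c_d(T-t)^{d/4}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns radial solutions of
\begin{equation}\label{NLS}\tag{DCNLS}
(i\partial_t+\Delta)u=-|u|^pu+|u|^qu,\qquad u(0)=u_0\in H^1(\R^d),
\end{equation}
where $d\ge5$, $p=\frac4{d-2}$ and $\frac4d\le q<p$. The focusing term is energy-critical. In the main case $q=\frac4d$, the defocusing term is mass-critical. The flow conserves the mass $\|u\|_2^2$ and the energy
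\[
E(u)=E^c(u)+\tfrac1{q+2}\|u\|_{q+2}^{q+2},\qquad E^c(u)=\tfrac12\|\nabla u\|_2^2-\tfrac1{p+2}\|u\|_{p+2}^{p+2}.
\]
Without the defocusing term we have the energy-critical NLS. Its energy is $E^c$, and it has the static solutions $W_{[\theta,\lambda]}$, where
\[
W(x)=\Bigl(1+\tfrac{|x|^2}{d(d-2)}\Bigr)^{-\nu},\qquad g_{[\theta,\lambda]}(x)=e^{i\theta}\lambda^{-\nu}g(x/\lambda),\qquad \nu=\tfrac{d-2}2 .
\]
For the dynamics of that equation below, at and slightly above the energy of $W$, see \cite{KM,DM,CFR,NR,SZ,MMYZZ}.

The general theory of combined powers goes back to Tao, Vi\c{s}an and Zhang \cite{TVZ}. Scattering thresholds with a focusing energy-critical term were found in \cite{AIKN,MXZ,CMZ,Luo}, and the threshold itself was studied in \cite{AMZ} and by Ardila, Ma, Murphy and Zheng \cite{AMMZ}. For the double critical equation these works give the following.

\begin{theorem}[Scattering up to the threshold, \cite{CMZ,Luo,AMMZ}]\label{T0}
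Let $d\ge4$ and $q=\frac4d$. Let $u_0\in H^1$ be radial with $\|\nabla u_0\|_2<\|\nabla W\|_2$. If $E(u_0)<E^c(W)$, or if $d=4$ and $E(u_0)=E^c(W)$, then the solution is global and scatters.
\end{theorem}

This threshold is borrowed from another equation. The function $W$ does not solve \eqref{NLS}, and $E(W_{[\theta,\lambda]})$ reaches $E^c(W)$ only as $\lambda\to0$. It is shown in \cite[Appendix B]{AMMZ} that the spacetime bounds degenerate at the threshold. It is therefore natural to ask what motion takes the place of the missing soliton. We answer this question for radial solutions in dimensions $d\ge5$.

\begin{definition}[Trapped solutions]
Let
\[
\delta(g)=\inf_{\theta\in\R,\ \lambda>0}\bigl\{\|g-W_{[\theta,\lambda]}\|_{\dot H^1}+\lambda\bigr\},
\]
and let $\delta_*=\delta_*(d,q)>0$ be sufficiently small. A solution with maximal forward lifespan $[0,T)$, $T\le\infty$, is \emph{trapped} if $\delta(u(t))<\delta_*$ for all $t\in[0,T)$.
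\end{definition}

This definition places no restriction on the mass.

\begin{theorem}[Collapse in finite time]\label{T1}
Let $u$ be a trapped radial $H^1$ solution of \eqref{NLS}. Then $T<\infty$, and there are $u^*\in H^1$ and functions $\theta(t)$, $\lambda(t)$ such that
\begin{equation}\label{bubble}
\lambda(t)\to0\quad\text{and}\quad u(t)-W_{[\theta(t),\lambda(t)]}\to u^*\ \text{ in }H^1\qquad\text{as }t\to T.
\end{equation}
\end{theorem}

Our main result determines the speed of concentration. Set
\begin{equation}\label{const}
\sigma=2-\nu q\in(0,\tfrac4d],\qquad
c_0=\frac{\sigma\|W\|_{q+2}^{q+2}}{(q+2)\|W\|_2^2},\qquad
\Gamma=\frac{\pi|\mathbb S^{d-1}|}{(2\pi)^d}\Bigl(\int W^{p+1}\Bigr)^2 .
\end{equation}

\begin{theorem}[Universal rate]\label{T2}
Let $u$ be a radial solution of \eqref{NLS} with $u_0\in H^2$. Suppose that \eqref{bubble} holds for some $T<\infty$ and some $u^*\in H^1$, of any size. Then
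\begin{equation}\label{rate}
\lim_{t\to T}\frac{\lambda(t)^{2-\sigma\nu}}{T-t}=\frac{(2-\sigma\nu)\,\Gamma c_0^{\nu}}{2\|W\|_2^2},
\end{equation}
and $\lambda(t)\|\Delta u(t)\|_2\to\|\Delta W\|_2$. In particular, if $q=\frac4d$, then
\[
\lambda(t)=(c_d+o(1))\,(T-t)^{d/4},\qquad c_d=\Bigl(\frac{2\Gamma c_0^\nu}{d\|W\|_2^2}\Bigr)^{d/4}.
\]
\end{theorem}

The trapped solutions form a set of codimension at most one, in the following topological sense.

\begin{theorem}[Existence]\label{T3}
For every $\epsilon>0$ there is a segment in $H^1_{\rm rad}$ with the following property. Every continuous curve in $H^1_{\rm rad}$ that is sufficiently close to it, uniformly in the parameter, contains the data $u_0$ of a trapped solution with
\[
E(u_0)<E^c(W)+\epsilon,\qquad \|\nabla u_0\|_2<\|\nabla W\|_2 .
\]
In particular, such data exist in $C_c^\infty$. The corresponding solutions stay bounded in $H^1$, blow up in finite time, and obey \eqref{bubble} and \eqref{rate}.
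\end{theorem}

Thus the energy bound in Theorem~\ref{T0} is sharp for $d\ge5$, even for global existence. As $q$ varies, the exponent $1/(2-\sigma\nu)$ takes every value in $(\frac12,\frac d4]$.

For the unperturbed energy-critical NLS, concentration in infinite time was constructed in \cite{OP,Jen,JLX}. Finite-time type II blowup was constructed in three dimensions by Schmid \cite{Sch}, with a continuum of rates, and by T.~Kim \cite{TK1}, with smooth data and quantized rates. These works construct special solutions, whereas Theorems~\ref{T1} and~\ref{T2} apply to every solution in their classes. Theorem~\ref{T2} is closer in kind to the log-log law of Merle and Rapha\"el \cite{MR} for the mass-critical NLS, and to the rigidity theorem of K.~Kim \cite{KK} for the Chern--Simons--Schr\"odinger equation. Le~Coz, Martel and Rapha\"el \cite{LMR} showed, for minimal mass solutions, that a lower-order power can determine a blowup law. We know of no earlier construction or classification of type II blowup for \eqref{NLS}.

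The proofs use radial symmetry and the fact that $W\in L^2$. They do not cover the dimension $d=4$ of \cite{AMMZ}. We make no claim about the rate for data that lie only in $H^1$.

\subsection{Strategy of the proof, part I}

We first describe the mechanism formally. A bubble of scale $\lambda$ has mass $\lambda^2\|W\|_2^2$ and energy $E^c(W)+\frac{\lambda^\sigma}{q+2}\|W\|_{q+2}^{q+2}$. Its phase therefore rotates like $e^{-i\tau t}$, where
\[
\tau=\kappa^2\lambda^{-2},\qquad \kappa^2\approx c_0\lambda^\sigma .
\]
Because the perturbation is defocusing, $\tau$ is positive and so lies in the spectrum of $-\Delta$. At distances $|x|\sim\tau^{-1/2}\gg\lambda$, the bubble acts as an oscillating point source of strength $\lambda^\nu\int W^{p+1}$. Such a source emits mass at the rate $\Gamma\kappa^{d-2}$. This suggests
\begin{equation}\label{formal}
\tfrac d{dt}\bigl(\lambda^2\|W\|_2^2\bigr)\approx-\Gamma\kappa^{d-2},
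\end{equation}
which integrates to \eqref{rate}. Energy is emitted at the rate $\frac12\Gamma\tau\kappa^{d-2}$. This rate is bounded below as $\lambda\to0$ exactly when $q\ge\frac4d$, which explains the finite lifespan.

This is a radiation damping mechanism of the type studied by Sigal \cite{Sig} and by Soffer and Weinstein \cite{SW}. The idea of deriving a blowup law from the flux of a truncated profile comes from the log-log analysis \cite{Per,MR}.

\subsection{Strategy of the proof, part II}\label{S:reg}

We work on compact intervals $I=[t_1,t_2]\subset[0,T)$ in one of two regimes.
\begin{itemize}
\item[(a)] The solution is trapped and $|I|\le1$. Here $o(1)$ refers to $\delta_*\to0$, uniformly in $u$ and $I$.
\item[(b)] The solution satisfies \eqref{bubble} with $T<\infty$. Here $o(1)$ refers to $t_1\to T$, uniformly in $t_2$, and constants may depend on $\|u^*\|_{H^1}$.
\end{itemize}
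In Section~\ref{S:mod} we write $u=Q_{[\theta,\lambda]}+\eps$, where $Q$ is a correction of $W$. Incoming waves can violate \eqref{formal} at any given time. We therefore prove it only after multiplying by $\tau$ or $\tau^2$ and integrating. The weight $\tau$ corresponds to $\dot H^1$ and gives the following bound, in which $S(I)$ is the endpoint Strichartz space.

\begin{proposition}[The radiated energy is finite]\label{P1}
In both regimes,
\[
\|\nabla\eps\|_{S(I)}^2+\int_I\tau\kappa^{d-2}\,dt\lesssim\sup_I\|\nabla\eps\|_2^2+o(1).
\]
\end{proposition}

This implies Theorem~\ref{T1}. The weight $\tau^2$ corresponds to $\dot H^2$. In that norm the emitted radiation diverges, because $\sigma<1$, while the contribution of the data stays bounded. The estimate then becomes an asymptotic identity, which implies Theorem~\ref{T2}.

\begin{proposition}[Flux law]\label{P2}
In regime {\rm(b)}, if $u_0\in H^2$, then for each $t_1$ close to $T$,
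\[
\lim_{t\to T}\frac{\Gamma}{\lambda(t)^2\tau(t)^2}\int_{t_1}^t\tau^2\kappa^{d-2}\,dt'=\frac{\|W\|_2^2}{1-\sigma}.
\]
Moreover, $\|\Delta\eps(t)\|_2\lesssim\lambda(t)\tau(t)$ for $t$ close to $T$.
\end{proposition}

Both proofs rely on a local decay estimate for the linearized flow that is uniform over arbitrarily large changes of scale. We reach the $\dot H^2$ level by differentiating in time, which requires only one derivative of the nonlinearity.

\subsection{Organization of the paper}

Section~\ref{S:pre} collects the linear tools and describes the profile. Section~\ref{S:mod} sets up the modulation, and Section~\ref{S:flux} computes the flux. Sections~\ref{S:T1}--\ref{S:T3} prove the three theorems. The appendices construct the profile and prove local decay.

\subsection*{Notation}

We write $(g_1,g_2)=\operatorname{Re}\int g_1\bar g_2$, $2^*=\frac{2d}{d-2}$, $B_r=\{|y|\le r\}$, $\rho=\jb y^{-2}$ and $\Lambda=\nu+y\cdot\nabla$. We fix a smooth radial cutoff $\chi$, equal to $1$ on $B_1$ and supported in $B_2$, and set $\chi_r=\chi(\cdot/r)$. We put
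\[
f(z)=|z|^pz,\qquad h(z)=|z|^qz,\qquad F=f-h,\qquad F_\lambda=f-\lambda^\sigma h,
\]
and denote real differentials by $f'$, $F'$. Given $\theta(t)$ and $\lambda(t)$, we abbreviate $[g]=g_{[\theta(t),\lambda(t)]}$ and define $\tilde z$ by $z=[\tilde z]$. We use the variables $y=x/\lambda$ and $s$, where $ds=\lambda^{-2}dt$. Note that $F([g])=\lambda^{-2}[F_\lambda(g)]$.

Large parameters $R$ and $L$ are always fixed before taking the limit that defines $o(1)$. Implicit constants do not depend on them unless this is indicated.

\section{Preliminaries}\label{S:pre}

\subsection{Linear estimates and well-posedness}

Let $X$ be the Lorentz space $L^{2^*,2}$. On $I=[t_1,t_2]$ set
\[
S=L^\infty_tL^2_x\cap L^2_tX,\qquad N=L^1_tL^2_x+L^2_tX',\qquad \cD G(t)=\int_{t_1}^te^{i(t-t')\Delta}G(t')\,dt'.
\]
The endpoint Strichartz estimates \cite[Theorem 10.1]{KT} are
\begin{equation}\label{str}
\|e^{it\Delta}g\|_S\lesssim\|g\|_2,\qquad\|\cD G\|_S\lesssim\|G\|_N .
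\end{equation}
Since $d\ge5$, the Hardy and Sobolev inequalities give
\begin{gather*}
\|g\|_{2^*}+\||x|^{-1}g\|_2\lesssim\|g\|_X\lesssim\|\nabla g\|_2,\qquad \|G\|_{X'}\lesssim\min\{\|G\|_{\frac{2d}{d+2}},\||x|G\|_2\},\\
\|g\|_{\frac{2d}{d-4}}+\||x|^{-1}g\|_{2^*}+\||x|^{-2}g\|_2\lesssim\|\nabla g\|_X .
\end{gather*}
We use these without comment. For radial $g$ we also have
\begin{equation}\label{rad}
|g(x)|\lesssim|x|^{-\nu}\|\nabla g\|_2,\qquad|g(x)|\lesssim|x|^{1-\nu}\|\nabla g\|_X .
\end{equation}
Rellich's inequality $\||x|^{-2}g\|_2\lesssim\|\Delta g\|_2$ and the explicit kernel of $e^{it\Delta}$ give
\begin{equation}\label{disp}
\||x|^{-2}e^{it\Delta}g\|_2\lesssim\min\{t^{-2}\||x|^2g\|_2,\ \|\Delta g\|_2\}.
\end{equation}
Finally, let $l(t)>0$ be any measurable function. By the Hardy--Littlewood maximal theorem, the kernel
\begin{equation}\label{ker}
l(t)^2\bigl(|t-t'|+L\,l(t)^2\bigr)^{-2}
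\end{equation}
and its transpose define operators of norm $O(1/L)$ on $L^2(\R)$.

Equation \eqref{NLS} is locally well-posed in $H^1$ \cite{TVZ,AIKN}. We have $u,\nabla u\in S(I)$ on compact subintervals of the lifespan, and $u$ extends past a finite time $T$ if $u(t)$ converges in $H^1$ as $t\to T$.

If $u_0\in H^2$, then also $u_t\in S(I)$ and $u\in L^\infty(I;H^2)$. To see this, apply \eqref{str} to $u(t)-u_0$ and then to $u(t+t')-u(t)$. These differences solve linear equations whose potentials are the sum of a bounded function and a function small in $L^\infty_tL^{d/2}_x$. This bounds the difference quotients in $S(I)$. The bound on $\Delta u$ then follows from the equation.

\subsection{The linearized operator}

Let $\cL=\Delta+f'(W)$. It acts as $\Delta+(p+1)W^p$ on real parts and as $\Delta+W^p$ on imaginary parts. It annihilates both components of $Z=(Z_1,Z_2)=(iW,\Lambda W)$. The matrix with entries $(iZ_l,Z_j)$ is antisymmetric, and it is invertible because $(iZ_1,Z_2)=\|W\|_2^2$. Fix radial $\zeta_1,\zeta_2\in C_c^\infty(B_1)$ with $(Z_l,\zeta_j)=\delta_{lj}$.

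\begin{lemma}\label{L:ell}
Let $g\in H^2_{\rm loc}$ be radial with $(g,\zeta_1)=(g,\zeta_2)=0$, and let $c\in\R^2$.
\begin{itemize}
\item[(i)] If $\rho g\in L^2$ and $\cL g+ic\cdot Z=0$, then $c=0$ and $g=0$.
\item[(ii)] If $g\in H^2$, then $\|\Delta g\|_2+|c|\lesssim\|\cL g+ic\cdot Z\|_2$.
\item[(iii)] For $r\ge1$ we have $\int_{B_r}W|g|\lesssim r^2\int_{B_r}W|\cL g|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\cL(\chi_rZ_j)$ is $O(r^{-d})$ and is supported in $r\le|y|\le2r$. So $(g,\cL(\chi_rZ_j))=O(r^{2-d/2})$, which tends to zero. Pairing the equation with $\chi_rZ_j$ therefore gives $c=0$. The regular radial solutions of $\cL g=0$ are spanned by $Z_1$ and $Z_2$, so $g=0$.

(ii) This follows from (i) by a weak limit argument, since $f'(W):\dot H^2\to L^2$ is compact.

(iii) Each of the two scalar radial operators has a regular null solution $\phi_1=O(W)$ and a second null solution $\phi_2=O(1+r^{2-d})$. With the Wronskian normalized, the corresponding component of $g$ equals
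\[
\phi_2(r)\int_0^r\phi_1\,\cL g\;r'^{\,d-1}dr'-\phi_1(r)\int_1^r\phi_2\,\cL g\;r'^{\,d-1}dr'+c'\phi_1(r).
\]
The first two terms are bounded in $L^1(B_1)$ by $C\|\cL g\|_{L^1(B_1)}$. By orthogonality the constants $c'$ obey the same bound. Since $W$ is decreasing, we get $|g(r)|\lesssim\int_{B_r}W|\cL g|$ for $r\ge1$. Now use $\int_{B_r}W\lesssim r^2$.
\end{proof}

\subsection{The profile}

The next lemma is proved in Appendix~\ref{A:prof}.

\begin{lemma}\label{L:prof}
There is a smooth radial $\omega$, equal to $1$ near the origin and satisfying $|\nabla^j\omega|\lesssim_j\jb x^{-2-j}$, for which the following holds. For small $\lambda>0$ there are $\kappa=\kappa(\lambda)>0$ and a radial $Q=Q_\lambda>0$, both smooth in $\lambda$, with
\begin{equation}\label{Qeq}
\Delta Q+\kappa^2\omega(\kappa y)Q+F_\lambda(Q)=0 .
\end{equation}
They have the following properties as $\lambda\to0$.
\begin{itemize}
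\item[(i)] $\kappa^2\lambda^{-\sigma}\to c_0$ and $|\lambda\partial_\lambda\kappa|\lesssim\kappa$.
\item[(ii)] $Q\to W$ and $\lambda\partial_\lambda Q\to0$ in $C^\infty_{\rm loc}$. Moreover,
\[
Q\sim W\jb{\kappa y}^{-d},\quad|\nabla^l(\lambda\partial_\lambda)^jQ|\lesssim_{j,l}\jb y^{-l}Q,\quad|Q-W|\lesssim\kappa^2\jb y^2W.
\]
\item[(iii)] The functions $\psi_\lambda(x)=\kappa^{2-d}(1-\omega(x))Q(x/\kappa)$ converge in $L^2$ to a function $\psi=O(\jb x^{2-2d})$, and
\[
2\int_0^\infty(\psi,e^{is(\Delta+1)}\psi)\,ds=\Gamma .
\]
\end{itemize}
\end{lemma}

We will use the following functions of $\lambda$:
\[
\tau=\kappa^2\lambda^{-2},\qquad\ell=\tau^{-1/2}=\lambda/\kappa,\qquad\beta=\lambda\tau,\qquad\gamma_k=\kappa^\nu\tau^{k/2}\quad(k=1,2).
\]

\subsection{Local decay}

Define $\Pi=(\Pi_1,\Pi_2)$ and $\cV_R$ by
\[
\Pi_j(g)=(i\cL g+g,\zeta_j),\qquad\cV_Rg=if'(W)g-\Pi(g)\cdot\chi_RZ .
\]
The term $(g,\zeta_j)$ will vanish on our remainder. It is included in order to damp the kernel of $\cL$; a similar device appears in \cite{Bec}. The following estimate is proved in Appendix~\ref{A:dec}. Its last term accounts for the unstable mode.

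\begin{proposition}\label{P:dec}
Let $k\in\{0,1\}$. For each large $R$ there are $L_R,C_R,\delta_R>0$ with the following property. Suppose that $|\lambda\dot\lambda|+\lambda^2|\dot\theta|\le\delta_R$ on $I$. Let $z$ and $g$ be radial, with $\nabla^kz,\nabla^kg\in L^2_tX$ and
\[
z=g+\cD\bigl(\lambda^{-2}[\cV_R\tilde z]\bigr).
\]
Then, with $s_2=s(t_2)$ and $\tilde z$ extended by zero outside $I$,
\[
\|\nabla^k(z-g)\|_S\lesssim R^{\frac{1-k}2}\|\nabla^kg\|_{L^2_tX}+C_R\Bigl(\int_{s_2-L_R}^{s_2}\|\lambda^{1-k}\rho\tilde z\|_{H^{-1}}^2\,ds\Bigr)^{1/2}.
\]
\end{proposition}

\section{Modulation analysis}\label{S:mod}

In either regime, a suitable rescaling and phase rotation of $u(t)$ is $o(1)$-close to $W$ in $L^{2^*}(B_2)$. The implicit function theorem gives $C^1$ parameters $\theta(t)$, $\lambda(t)$ such that
\[
u=U+\eps,\qquad U=[Q_\lambda],\qquad(\te,\zeta_1)=(\te,\zeta_2)=0 .
\]
We have $\lambda+\|\te\|_{L^{2^*}(B_1)}=o(1)$. In regime (a), $\|\nabla\eps\|_2=o(1)$. In regime (b), $\|\eps-u^*\|_{H^1}=o(1)$, and the ratio of $\lambda(t)$ to the scale in \eqref{bubble} tends to $1$. Put
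\begin{gather*}
m=(\dot\theta+\tau,\,-\dot\lambda/\lambda),\qquad Z^\lambda=(iQ,\ \Lambda Q-\lambda\partial_\lambda Q),\\
\fe(t)=\|\nabla\eps(t)\|_X,\qquad A=\sup_I\|\nabla\eps\|_2,\qquad G_k=\|\gamma_k\|_{L^2(I)} .
\end{gather*}
Then $U_t=-i\tau U+m\cdot[Z^\lambda]$, and \eqref{Qeq} gives
\begin{equation}\label{eeq}
\eps_t=i\bigl(\Delta\eps+F(u)-F(U)+\Psi\bigr)-m\cdot[Z^\lambda],
\end{equation}
where
\[
\Psi=\tau\bigl(1-\omega(x/\ell)\bigr)U=e^{i\theta}\lambda^\nu\ell^{-d}\psi_\lambda(x/\ell).
\]
By Lemma~\ref{L:prof}, for $-1\le a\le2$ and $0\le j\le2$,
\begin{gather}
\||x|^a\nabla^j\Psi\|_2\lesssim\kappa^\nu\ell^{a-j-1},\label{Psi}\\
|\Psi_t+i\tau\Psi|\lesssim\tau|m||U|,\qquad\||x|(\Psi_t+i\tau\Psi)\|_2\lesssim\kappa^\nu|m|.\label{Psit}
\end{gather}

Differentiate the orthogonality conditions. Since $\tilde\Psi=0$ on $B_1$ and $(\te,\zeta_j)=0$, we obtain
\[
\lambda^2\bigl(m_1(Z^\lambda_1+i\te)+m_2(Z_2^\lambda+\Lambda\te),\zeta_j\bigr)
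=\bigl(i(\Delta+\kappa^2)\te+iF_\lambda(Q+\te)-iF_\lambda(Q)+\te,\zeta_j\bigr).
\]
Solving this system gives $\lambda^2m=\fm(\lambda,\te)$. The function $\fm$ is $C^1$ in $\lambda$ and in $\te\in L^{2^*}(B_1)$, and
\begin{equation}\label{fm}
\fm(\lambda,0)=0,\qquad D_{\te}\fm=\Pi+o(1),\qquad|\lambda\partial_\lambda\fm|\lesssim\|\te\|_{L^{2^*}(B_1)} .
\end{equation}
As $\|\te\|_{L^{2^*}(B_1)}\lesssim\|\nabla\te\|_X=\lambda\fe$, it follows that
\begin{equation}\label{mod}
\lambda^2m=\Pi(\te)+o(1)\lambda\fe,\qquad\lambda|m|\lesssim\fe,\qquad|\lambda\dot\lambda|+\lambda^2|\dot\theta|=o(1).
\end{equation}

Call $V(t,x)\ge0$ \emph{negligible} if $V\le V_1+K$, where $K$ is a constant independent of $t_2$ and $\sup_I\|V_1\|_{d/2}+K|I|=o(1)$. In that case
\begin{equation}\label{negl}
\|Vz\|_N\le o(1)\|z\|_{L^\infty_tL^2_x\cap L^2_tL^{2^*}_x}.
\end{equation}
Both $|\eps|^p$ and $|\eps|^q$ are negligible. In regime (a), use $|\eps|^q\le K+K^{1-p/q}|\eps|^p$ with $K\to0$ slowly. In regime (b), truncate $|u^*|^p$ at height $(T-t_1)^{-1/2}$.

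\begin{lemma}\label{L:nl}
Let $\cR=F(u)-F(U)-f'([W])\eps$. Let $P=|x|^{-2}\jb y^{-3/2}\jb{\kappa y}^{-2}$ if $d=5$, and $P=|x|^{-2}\jb y^{-2}$ if $d\ge6$. There is a negligible $V$ such that
\begin{gather}
|\cR|\le V|\eps|,\qquad|\nabla\cR|\le V\bigl(|\nabla\eps|+|x|^{-1}|\eps|\bigr),\qquad|F'(u)-f'([W])|\le V,\label{n1}\\
|\cR|\lesssim(|[W]|+|\eps|)^{p-1}|\eps|^2+(1+\tau\jb y^{-2})|\eps|,\label{n2}\\
|F'(u)-F'(U)||U|\lesssim P|\eps|,\qquad|\operatorname{Im}\bar\eps(F(u)-F(U))|\lesssim P|\eps|^2.\label{n3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\alpha\in\{p,q\}$, $f_\alpha(z)=|z|^\alpha z$ and $V_\alpha=|\eps|(|U|+|\eps|)^{\alpha-1}$. Since $(d-2)q>2$ and $dq\ge4$,
\begin{equation}\label{Ua}
|[W]|^q\lesssim\tau\jb y^{-2},\qquad|U|^\alpha\lesssim\lambda^{-2}\jb y^{-4}\jb{\kappa y}^{-2}.
\end{equation}
For every $\epsilon>0$ we have $V_\alpha\le\epsilon|U|^\alpha+C_\epsilon|\eps|^\alpha$. Hence $V_\alpha$ is negligible.

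Put $\cR_\alpha=f_\alpha(u)-f_\alpha(U)-f_\alpha'(U)\eps$. Consider separately $|\eps|\le\frac12|U|$ and $|\eps|>\frac12|U|$, and use $|\nabla U|\lesssim|U|/|x|$. This gives
\[
|f_\alpha'(u)-f_\alpha'(U)|\lesssim V_\alpha,\qquad|\cR_\alpha|\lesssim V_\alpha|\eps|,\qquad|\nabla\cR_\alpha|\lesssim V_\alpha\bigl(|\nabla\eps|+|x|^{-1}|\eps|\bigr).
\]
The coefficient $F'(U)-f'([W])$, and its gradient multiplied by $|x|$, are $o(1)$ in $L^{d/2}$ by dominated convergence. This proves \eqref{n1}.

If $|\eps|\ge|[W]|$, then $|\cR|\lesssim|\eps|^{p+1}+|\eps|$. Otherwise
\[
|\cR|\lesssim|[W]|^{p-1}\bigl(|\eps|+|U-[W]|\bigr)|\eps|+|[W]|^q|\eps|.
\]
Now \eqref{n2} follows from \eqref{Ua} and the bound on $Q-W$.

Both bounds in \eqref{n3} hold with $\sum_\alpha|U|(|U|+|\eps|)^{\alpha-1}$ in place of $P$. For the second, write $f_\alpha(u)-f_\alpha(U)=|u|^\alpha\eps+(|u|^\alpha-|U|^\alpha)U$. If $\alpha\le1$, the summand is $O(P)$ by \eqref{Ua}. If $\alpha>1$, then $d=5$, and \eqref{rad} bounds the summand by $C|x|^{-\nu\alpha}\jb y^{-3/2}\jb{\kappa y}^{-5}$. This is $O(P)$, because $\nu p=2$, $\nu q=2-\sigma$ and $|x|^\sigma\lesssim\jb{\kappa y}$.
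\end{proof}

We also record some consequences of Hardy's inequality and Lemma~\ref{L:prof}(ii):
\begin{equation}\label{loc}
\begin{gathered}
\||x|P\eps\|_2\lesssim\lambda\fe,\qquad\int P|\eps|^2\lesssim\lambda^2\kappa^{-1/2}\fe^2,\\
\int|U||\eps|\lesssim\min\{\lambda^3\kappa^{-3/2}\fe,\ \lambda^2\kappa^{-1/2}A\}.
\end{gathered}
\end{equation}

\section{The radiated mass}\label{S:flux}

Pair \eqref{eeq} with $\eps$. Conservation of mass and \eqref{n3} give
\[
\tfrac d{dt}\bigl\{\|U\|_2^2+2(U,\eps)\bigr\}=-2(i\Psi,\eps)+O(\cE),\qquad\cE=\int P|\eps|^2+|m|\int|U||\eps| .
\]
Multiply by $\tau^k$, integrate, and use $|\dot\tau|\lesssim|m|\tau$. We obtain
\begin{equation}\label{mass}
2\int_I\tau^k(i\Psi,\eps)\,dt=-\bigl\{\Phi_k(\lambda)+2\tau^k(U,\eps)\bigr\}\Big|_{t_1}^{t_2}+O\Bigl(\int_I\tau^k\cE\,dt\Bigr).
\end{equation}
Here $\Phi_k$ is a primitive of $\tau^k\partial_\lambda(\lambda^2\|Q\|_2^2)=(2\|W\|_2^2+o(1))\lambda\tau^k$. Since $0<\sigma<1$, we may take
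\begin{equation}\label{Phi}
\Phi_1=O(\kappa^2),\qquad\Phi_2=-\bigl(\tfrac1{1-\sigma}\|W\|_2^2+o(1)\bigr)\beta^2 .
\end{equation}
The next lemma will evaluate the left side of \eqref{mass}.

\begin{lemma}[Flux]\label{L:flux}
Let $k\in\{1,2\}$ and $L\ge1$. Suppose that
\[
z=\cD(\tau^{k-1}\Psi)+\cD B+g,\qquad\||x|^2B(t)\|_2\le\lambda^{3-k}a(t).
\]
Then
\begin{multline*}
\Bigl|2\int_I\tau(\Psi,z)\,dt-\Gamma G_k^2\Bigr|\lesssim G_k\Bigl\{(L^{-1}+o(1))G_k+o(1)\|a\|_{L^2(I)}\\
+\|\nabla^{2-k}g\|_{L^2_tX}+C_L\|\gamma_km/\tau\|_{L^2(I)}+C_L(\gamma_k\ell)(t_1)\Bigr\}.
\end{multline*}
\end{lemma}

\begin{proof}
The contribution of $g$ is bounded by \eqref{Psi} and Hardy's inequality.

\textbf{Step 1.} We estimate the contribution of $B$. By \eqref{disp} and \eqref{Psi},
\begin{equation}\label{pair}
\tau(t)\bigl|(\Psi(t),e^{i(t-t')\Delta}G)\bigr|\lesssim\frac{\gamma_k(t)\,\ell(t)^{k-1}}{(t-t'+\ell(t)^2)^2}\,\||x|^2G\|_2\qquad(t'<t).
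\end{equation}
By \eqref{mod} there is $\delta_1=o(1)$ such that $l=\lambda/\delta_1$ satisfies $l(t')^2\le t-t'+\ell(t)^2$. Take $G=B(t')$. The right side of \eqref{pair} is then at most $C\delta_1\gamma_k(t)a(t')$ times the sum of a kernel \eqref{ker} and the transpose of another, both with $L=1$. So $B$ contributes $o(1)G_k\|a\|_2$.

\textbf{Step 2.} It remains to evaluate $\iint_{t'<t}J$, where
\[
J(t,t')=2\tau(t)\tau(t')^{k-1}\bigl(\Psi(t),e^{i(t-t')\Delta}\Psi(t')\bigr).
\]
Applying \eqref{disp} to the factor with the larger scale gives
\begin{equation}\label{J}
|J(t,t')|\lesssim\gamma_k(t)\gamma_k(t')\,\frac{\ell(t)^2+\ell(t')^2}{(t-t'+\ell(t)^2+\ell(t')^2)^2}.
\end{equation}
Call $t\in I$ \emph{good} if
\[
\int_{I\cap\{|t'-t|\le L\ell(t)^2\}}|m|\,dt'\le L^{-3}\qquad\text{and}\qquad t-L\ell(t)^2\ge t_1 .
\]
Suppose that the first condition fails. Shrink the interval about $t$ until the integral equals $L^{-3}$. On the smaller interval $\lambda\sim\lambda(t)$. Hence $\gamma_k(t)$ is at most $CL^4$ times the maximal function of $1_I\gamma_k|m|/\tau$ at $t$. If only the second condition fails, then $\lambda(t)\sim\lambda(t_1)$ and $t-t_1\lesssim L\ell(t_1)^2$. Therefore
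\[
\|\gamma_k\|_{L^2(\text{not good})}\lesssim_L\|\gamma_km/\tau\|_2+(\gamma_k\ell)(t_1).
\]
By \eqref{J} and \eqref{ker}, the integral of $|J|$ over the pairs in which $t$ or $t'$ is not good is acceptable.

Suppose that $t$ and $t'$ are both good and $t-t'>L\ell(t)^2$. Then either $t-t'>L\ell(t')^2$ or $\ell(t')\sim\ell(t)$. In both cases $t-t'\gtrsim L(\ell(t)^2+\ell(t')^2)$. By \eqref{ker}, these pairs contribute $O(L^{-1}G_k^2)$.

\textbf{Step 3.} Let $t$ be good and let $t'=t-s\ell(t)^2$ with $0\le s\le L$. Then $\lambda(t')/\lambda(t)=1+O(L^{-3})$ and $\theta(t')=\theta(t)+s+O(L^{-2})$. Rescale by $\ell(t)$ and use $\lambda^{2\nu}\ell^{2-d}=\kappa^{2\nu}$. We find
\[
\int_{t-L\ell(t)^2}^tJ(t,t')\,dt'=\gamma_k(t)^2\Bigl\{2\int_0^L(\psi,e^{is(\Delta+1)}\psi)\,ds+O(L^{-1})+o(1)\Bigr\}.
\]
By Lemma~\ref{L:prof}(iii) and \eqref{disp}, the expression in braces is $\Gamma+O(L^{-1})+o(1)$. Integrating over the good times completes the proof.
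\end{proof}

\section{Collapse in finite time}\label{S:T1}

This section contains the proofs of Proposition~\ref{P1} and Theorem~\ref{T1}.

\begin{proof}[Proof of Proposition~\ref{P1}]
By dominated convergence,
\[
\||y|\nabla(Z^\lambda-\chi_RZ)\|_2\lesssim R^{-1/2}+o(1).
\]
Together with \eqref{mod}, this gives
\[
\bigl\||x|\nabla\bigl(m\cdot[Z^\lambda]-\lambda^{-2}\Pi(\te)\cdot[\chi_RZ]\bigr)\bigr\|_2\lesssim(R^{-1/2}+o(1))\,\fe .
\]
Also $\|\nabla\cR\|_N\le o(1)\|\nabla\eps\|_S$, by \eqref{n1} and \eqref{negl}. Hence \eqref{eeq} becomes
\begin{equation}\label{duh1}
\begin{gathered}
\eps=\cD(i\Psi)+\cD\bigl(\lambda^{-2}[\cV_R\te]\bigr)+g_1,\\
\|\nabla g_1\|_S\lesssim A+(R^{-1/2}+o(1))\|\nabla\eps\|_S .
\end{gathered}
\end{equation}
We have $\|\nabla\Psi\|_N\lesssim G_1$ and $\|\rho\te\|_2\lesssim A$. Proposition~\ref{P:dec}, with $k=1$ and one fixed large $R$, therefore gives
\begin{equation}\label{S1}
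\|\nabla\eps\|_S\lesssim A+G_1 .
\end{equation}

By \eqref{loc} and \eqref{mod}, $\tau\cE\lesssim\kappa^{1/2}\fe^2$ and $\tau|(U,\eps)|\lesssim\kappa^{3/2}A$. So \eqref{mass} and \eqref{Phi} imply
\[
\Bigl|\int_I\tau(\Psi,-i\eps)\,dt\Bigr|\le o(1)(1+A+G_1)^2 .
\]
Now apply Lemma~\ref{L:flux} with $k=1$, $z=-i\eps$ and $a=C_R\fe$, using \eqref{duh1} with arbitrary $R$. Note that $\gamma_1|m|/\tau\lesssim\kappa^{\nu-1}\fe$ and $\gamma_1\ell=\kappa^\nu$. We obtain
\[
G_1^2\lesssim AG_1+(L^{-1}+R^{-1/2})G_1^2+o(1)(1+A+G_1)^2 .
\]
For large $L$ and $R$ this yields $G_1\lesssim A+o(1)$. Together with \eqref{S1}, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Since $\sigma\le\frac4d$, we have $\tau\kappa^{d-2}\sim\lambda^{\sigma d/2-2}\gtrsim1$. In regime (a), Proposition~\ref{P1} therefore gives $|I|=o(1)$ for every $I\subset[0,T)$ with $|I|\le1$. So $T<1$ if $\delta_*$ is small.

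The estimates above now hold on all of $[0,T)$ and show that $\nabla(\partial_t-i\Delta)\eps\in N([0,T))$. Thus $\eps(t)$ converges in $\dot H^1$ as $t\to T$. Moreover, $u$ is bounded in $H^1$ and $u_t$ is bounded in $H^{-1}$, so $u(t)$ converges in $L^2$.

By \eqref{mod}, $\lambda^2$ is Lipschitz and so has a limit at $T$. If this limit were positive, $\theta$ would converge as well. Then $u(t)$ would converge in $H^1$, contrary to the maximality of $T$. Hence $\lambda\to0$, and \eqref{bubble} follows.
\end{proof}

\section{The universal rate}\label{S:T2}

This section contains the proofs of Proposition~\ref{P2} and Theorem~\ref{T2}. We work in regime (b) with $u_0\in H^2$. Proposition~\ref{P1} shows that $\fe$ is square integrable near $T$, so
\begin{equation}\label{esmall}
\|\fe\|_{L^2(I)}=o(1).
\end{equation}
We write $C_1$ for constants that may depend on $u$, $t_1$, $R$ and $L$, but not on $t_2$. Set
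\begin{gather*}
\eta=\eps_t,\qquad\cB=\|\eta\|_{S(I)},\qquad\cA=G_2+\sup_I\beta,\\
\fn(t)=1+\|\eta\|_X+\gamma_2+(\beta+\fe)\fe .
\end{gather*}

\begin{proof}[Proof of Proposition~\ref{P2}]
\textbf{Step 1.} We begin with estimates at fixed time. Write \eqref{eeq} as
\begin{equation}\label{elleq}
\lambda^{-2}\cL\te+im\cdot Z^\lambda=-\tilde H,\qquad H=i\eta+\cR+\Psi .
\end{equation}
We have $\|Z^\lambda-Z\|_2=o(1)$ and $\|\Psi\|_2\lesssim\beta$. Also $\|\cR\|_2\le o(1)\fe+C_1$ by \eqref{n1}. So Lemma~\ref{L:ell}(ii) gives
\begin{equation}\label{H2}
\fe\lesssim\|\Delta\eps\|_2\lesssim\|\eta\|_2+\beta+C_1 .
\end{equation}
Together with \eqref{esmall}, this implies
\begin{equation}\label{nL2}
\|(\beta+\fe)\fe\|_{L^2(I)}\le o(1)(\cA+\cB)+C_1,\qquad\|\fn\|_{L^2(I)}\lesssim\cA+\cB+C_1 .
\end{equation}

Next we claim that
\begin{equation}\label{Hr}
\int_{B_r}W|\tilde H|\,dy\lesssim r^{1/2}\fn\qquad(r\ge1).
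\end{equation}
For $\eta$, for $\Psi$, and for the term $|\eps|$ in \eqref{n2}, this follows from $\||y|W\|_{L^2(B_r)}\lesssim r^{1/2}$. The term $\tau\jb y^{-2}|\eps|$ contributes at most $\tau\|\rho\te\|_2\|W\|_2\lesssim\beta\fe$. Finally, $W(W+|\te|)^{p-1}\lesssim|y|^{-7/2}$, where we use \eqref{rad} if $d=5$. So the quadratic term in \eqref{n2} contributes $O(r^{1/2}\fe^2)$.

Pair \eqref{elleq} with $\chi_rZ_j$. For large $r$, the matrix $\Omega_r$ with $(j,l)$ entry $(iZ_l^\lambda,\chi_rZ_j)$ is uniformly invertible, and $\lambda\partial_\lambda\Omega_r$ is bounded. Hence
\begin{equation}\label{mr}
|m-m^{(r)}|\lesssim r^{1/2}\fn,\qquad\text{where}\quad m^{(r)}=-\lambda^{-2}\Omega_r^{-1}\bigl(\te,\cL(\chi_rZ)\bigr).
\end{equation}
Let $\fe_r=\||x|^{-2}\eps\|_{L^2(r\lambda\le|x|\le2r\lambda)}$, so that $\sum\fe_r^2\lesssim\fe^2$ over dyadic $r$. We have
\begin{equation}\label{tet}
\partial_t\te=\tilde\eta-i\dot\theta\te-m_2\Lambda\te .
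\end{equation}
Both $\cL(\chi_rZ)$ and $\Lambda\cL(\chi_rZ)$ are $O(r^{-d})$ and are supported in $r\le|y|\le2r$. It follows that
\begin{equation}\label{mr2}
\begin{gathered}
|m^{(r)}|\lesssim\lambda^{-1}r^{-1/2}\fe_r,\\
|\partial_tm^{(r)}|\lesssim\lambda^{-2}r^{-3/2}\|\eta\|_X+(|m|+\tau)\lambda^{-1}r^{-1/2}\fe_r .
\end{gathered}
\end{equation}
Thus $|m|\lesssim r^{1/2}\fn+r^{-1/2}\lambda^{-1}\fe$ for large $r$. By \eqref{mod} the same holds for all $r>0$. Optimizing in $r$ gives $\lambda|m|^2\lesssim\fe\fn$, that is,
\begin{equation}\label{km}
\kappa^2|m|^2\lesssim\beta\fe\fn\le\fn^2 .
\end{equation}

\textbf{Step 2.} We estimate the error in the mass identity. By Lemma~\ref{L:ell}(iii), \eqref{elleq} and \eqref{Hr},
\begin{equation}\label{Wr}
\int_{|x|\le r\lambda}|[W]||\eps|\,dx\lesssim\lambda^4r^2\bigl(|m|+r^{1/2}\fn\bigr)\qquad(r\ge1).
\end{equation}
Summing dyadically against $\jb{\kappa r}^{-d}$ gives
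\[
\tau^2|m|\int|U||\eps|\lesssim\kappa^2|m|^2+\kappa^{3/2}|m|\fn .
\]
If $d\ge6$, then $\tau^2\int P|\eps|^2\lesssim\beta^2\fe^2$. If $d=5$, the same bound holds for the part $|y|\le1$. For $|y|\ge1$, \eqref{rad} gives $P|\eps|\lesssim\fe|x|^{-1}\jb{\kappa y}^{-2}|[W]|$. By \eqref{Wr}, this part contributes $O(\beta\fe(\kappa|m|+\kappa^{1/2}\fn))$.

In view of \eqref{km}, we have shown that $\tau^2\cE\lesssim\beta\fe\fn+\kappa^{1/2}\fn^2$. By \eqref{esmall} and \eqref{nL2},
\begin{equation}\label{E2}
\int_I\tau^2\cE\,dt\le o(1)(\cA+\cB)^2+C_1 .
\end{equation}

\textbf{Step 3.} We differentiate \eqref{eeq} in time. The tail of $Z$ does not belong to $X'$ when $d=5,6$, so we first split the modulation term. Let $\varphi_r=\chi_{2r}-\chi_r$. Summing over $r\in\{R,2R,4R,\dots\}$, write
\begin{gather*}
m\cdot[Z^\lambda]=m\cdot[\chi_RZ^\lambda]+\Xi_1+\Xi_2,\\
\Xi_1=\sum_r(m-m^{(r)})\cdot[\varphi_rZ^\lambda],\qquad\Xi_2=\sum_rm^{(r)}\cdot[\varphi_rZ^\lambda].
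\end{gather*}
Then, in the sense of distributions,
\begin{equation}\label{etaeq}
(\partial_t-i\Delta)(\eta+\Xi_1)=\partial_t\bigl\{iF(u)-iF(U)+i\Psi-m\cdot[\chi_RZ^\lambda]-\Xi_2\bigr\}-i\Delta\Xi_1 .
\end{equation}
We estimate the terms in turn, using $\lambda(|m|+\tau)\lesssim\fe+\beta$.

By \eqref{mr}, \eqref{mr2} and \eqref{mod},
\[
\|\Xi_1\|_X+\||x|\Delta\Xi_1\|_2\lesssim\sum_rr^{\frac12-\nu}\fn\lesssim R^{-1}\fn,\qquad\|\Xi_1\|_2\lesssim R^{-1/2}\fe .
\]
The summands of $\Xi_2$ have supports with bounded overlap, and $\||x|[\varphi_rW]\|_2\lesssim\lambda^2r^{1/2}$. So \eqref{mr2} gives
\[
\||x|\partial_t\Xi_2\|_2\lesssim R^{-1}\|\eta\|_X+(\beta+\fe)\fe .
\]
By \eqref{fm} and \eqref{tet}, $\lambda^2\dot m=\Pi(\tilde\eta)+o(1)\|\eta\|_X+O((\beta+\fe)\fe)$. Therefore
\[
\bigl\|\partial_t(m\cdot[\chi_RZ^\lambda])-\lambda^{-2}\Pi(\tilde\eta)\cdot[\chi_RZ]\bigr\|_{X'}\le o(1)\|\eta\|_X+C_R(\beta+\fe)\fe .
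\]
Next, $\partial_t(F(u)-F(U))=F'(u)\eta+(F'(u)-F'(U))U_t$. By \eqref{n1}, the first term differs from $f'([W])\eta$ by $o(1)\cB$ in $N$. By \eqref{n3} and \eqref{loc}, the second term is $O((\beta+\fe)\fe)$ in $X'$. Finally, \eqref{Psit} and \eqref{km} give
\begin{equation}\label{kn}
\|i\Psi_t-\tau\Psi\|_{X'}\lesssim\kappa^\nu|m|\lesssim\kappa^{1/2}\fn .
\end{equation}
Inserting these bounds and \eqref{nL2} into \eqref{etaeq}, we obtain
\begin{equation}\label{duh2}
\begin{gathered}
\eta=\cD(\tau\Psi)+\cD\bigl(\lambda^{-2}[\cV_R\tilde\eta]\bigr)+g_2,\\
\|g_2\|_{L^\infty_tL^2_x}+R^{1/2}\|g_2\|_{L^2_tX}\lesssim(R^{-1/2}+o(1))(\cA+\cB)+C_1 .
\end{gathered}
\end{equation}

\textbf{Step 4.} We show that
\begin{equation}\label{BA}
\cB\lesssim\cA+C_1 .
\end{equation}
Regard $\cA$ and $\cB$ as functions of $s=s(t_2)$, with $s(t_1)=0$. Since $\lambda^2\le T-t$ by \eqref{mod}, $s$ ranges over $[0,\infty)$. Let
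\[
Y(s)=\int_0^s\|\lambda\rho\tilde\eta\|_{H^{-1}}^2\,ds',
\]
and let $Y=0$ for $s<0$. Note that $Y\lesssim\cB^2$ and $\|\tau\Psi\|_N\lesssim G_2$. Apply Proposition~\ref{P:dec} to \eqref{duh2}, with $k=0$ and one fixed large $R$. For a fixed $C>1$ and $L_0=L_R$, we get
\begin{equation}\label{Y}
Y(s)+\cB(s)^2\le C\bigl\{\cA(s)^2+C_1+Y(s)-Y(s-L_0)\bigr\}.
\end{equation}
Consequently
\[
Y(s)\le\cA(s+L_0)^2+C_1+(1-C^{-1})\,Y(s+L_0).
\]

We iterate this inequality forward. Since $|\partial_s\log\lambda|=o(1)$ and $\gamma_2^2\,dt=\kappa^{d-2}\beta^2ds$, we have $\cA(s+L_0)\le(1+o(1))\cA(s)$. Also, $\te$ is bounded in $\dot H^1$, so \eqref{eeq} shows that $\lambda^2\rho\tilde\eta$ is bounded in $H^{-1}$. Thus $Y'\lesssim\lambda^{-2}\le C_1e^{o(1)s}$. The iteration therefore converges and gives $Y\lesssim\cA^2+C_1$. Now \eqref{Y} implies \eqref{BA}.

\textbf{Step 5.} We use \eqref{mass} with $k=2$. By \eqref{Psit},
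\[
i\tau^2\Psi=-\partial_t(\tau\Psi)+O(\tau^2|m||U|).
\]
Integrate by parts in time. By \eqref{loc}, the boundary terms at $t_2$ that involve $\eps$ are $O(\tau^2\int|U||\eps|)=O(\kappa^{1/2}\beta\fe)$. Using \eqref{Phi}, \eqref{H2}, \eqref{E2} and \eqref{BA}, we find
\[
\Bigl|2\int_I\tau(\Psi,\eta)\,dt-\frac{\|W\|_2^2}{1-\sigma}\beta(t_2)^2\Bigr|\le o(1)\cA^2+C_1 .
\]
On the other hand, apply Lemma~\ref{L:flux} to \eqref{duh2}, with $k=2$, arbitrary $R$ and $a=C_R\|\eta\|_X$. The quantity $\gamma_2|m|/\tau=\kappa^\nu|m|$ is controlled by \eqref{kn}. We get
\[
\Bigl|2\int_I\tau(\Psi,\eta)\,dt-\Gamma G_2^2\Bigr|\lesssim(L^{-1}+R^{-1}+o(1))\cA^2+C_1 .
\]
Given $\epsilon>0$, choose $L$ and $R$ large, and then $t_1$ close to $T$. For all $t_2\in[t_1,T)$ we obtain
\begin{equation}\label{final}
\Bigl|\frac{\|W\|_2^2}{1-\sigma}\beta(t_2)^2-\Gamma G_2^2\Bigr|\le\epsilon\bigl(G_2^2+\sup_I\beta^2\bigr)+C_1 .
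\end{equation}

Since $G_2$ increases with $t_2$, taking a supremum in \eqref{final} gives $\sup_I\beta^2\lesssim G_2^2+C_1$ for small $\epsilon$. Now $\beta\sim\lambda^{\sigma-1}\to\infty$, so $G_2\to\infty$ as $t_2\to T$. Changing $t_1$ changes $G_2^2$ only by a constant. Dividing \eqref{final} by $G_2^2$, letting $t_2\to T$ and then $\epsilon\to0$, we obtain the stated limit. In particular $\cA\lesssim\beta(t_2)$ for $t_2$ near $T$. The bound on $\Delta\eps$ then follows from \eqref{H2} and \eqref{BA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Define $\bar\lambda(t)$ by
\[
\frac{\|W\|_2^2}{1-\sigma}\,c_0^2\,\bar\lambda(t)^{2\sigma-2}=\Gamma\int_{t_1}^t\tau^2\kappa^{d-2}\,dt'.
\]
Proposition~\ref{P2} and Lemma~\ref{L:prof}(i) show that $\bar\lambda/\lambda\to1$. Differentiating the definition gives
\[
-2\|W\|_2^2\,c_0^2\,\bar\lambda^{2\sigma-3}\,\partial_t\bar\lambda=(1+o(1))\,\Gamma c_0^{\nu+2}\,\bar\lambda^{\sigma\nu+2\sigma-4}\qquad(t\to T).
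\]
So $-\partial_t(\bar\lambda^{2-\sigma\nu})$ converges to the right side of \eqref{rate}. Since $\bar\lambda\to0$, integration from $t$ to $T$ proves \eqref{rate}. Finally, $\lambda\|\Delta u\|_2=\|\Delta Q\|_2+O(\kappa^2)$, which tends to $\|\Delta W\|_2$.
\end{proof}

\section{Existence of trapped solutions}\label{S:T3}

We prove Theorem~\ref{T3} by a shooting argument. Let $\cF(g)=-\frac12(\cL g,g)$. We use two facts from \cite{DM} and \cite[Section 3]{CFR}.
\begin{itemize}
\item There are $e_0>0$ and nonzero radial Schwartz functions $Y_\pm$ with $i\cL Y_\pm=\pm e_0Y_\pm$.
\item Let $g$ be radial and orthogonal to $Z_1,Z_2$ in $\dot H^1$. Then $\cF(g)\gtrsim\|g\|_{\dot H^1}^2$ if either $(g,iY_+)=(g,iY_-)=0$ or $(g,W)_{\dot H^1}=0$.
\end{itemize}
We have $\cF(Y_\pm)=0$ and $(Z_j,iY_\pm)=(Z_j,W)_{\dot H^1}=0$. The second fact therefore forces $(Y_+,iY_-)\ne0$ and $(Y_-,W)_{\dot H^1}\ne0$. We choose the sign of $Y_-$ so that the latter is negative.

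Let $a_\pm(g)=(g,iY_\mp)/(Y_\pm,iY_\mp)$. For radial $g$ with $(g,\zeta_1)=(g,\zeta_2)=0$, removing the components along $Y_\pm$ and $Z_j$ gives
\begin{equation}\label{coer}
\cF(g)\ge C^{-1}\|g\|_{\dot H^1}^2-C(a_+^2+a_-^2).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix $\vartheta\in(0,\frac12)$ such that $(Y_-+cY_+,W)_{\dot H^1}<0$ for $|c|\le2\vartheta$. For small $\varrho>0$ consider the segment
\[
u_0^c=(W+\varrho Y_-+c\varrho Y_+)_{[0,\lambda_0]},\qquad|c|\le2\vartheta,\qquad\lambda_0^\sigma=\varrho^2,
\]
or any continuous radial curve sufficiently close to it in $H^1$. Along the curve, $\|\nabla u_0^c\|_2<\|\nabla W\|_2$ and $E(u_0^c)\le E^c(W)+C\varrho^2$.

While $\delta(u(t))<\delta_*$, write $u=[W+g]$ with $(g,\zeta_j)=0$, and let $a_\pm=a_\pm(g)$. Since $a_\pm(Z_j)=0$, we have $a_-=\varrho+O(\varrho^2)$ and $a_+=c\varrho+O(\varrho^2)$ at $t=0$. Consider the box
\[
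|a_+|\le3\vartheta\varrho,\qquad|a_-|\le2\varrho .
\]
The conserved energy has the expansion
\[
E(u)=E^c(W)+\cF(g)+o(\|g\|_{\dot H^1}^2)+\tfrac{\lambda^\sigma}{q+2}\|W+g\|_{q+2}^{q+2}.
\]
Inside the box, \eqref{coer} therefore gives $\|g\|_{\dot H^1}^2+\lambda^\sigma\lesssim\varrho^2$. So $\delta(u(t))<\delta_*/2$ for as long as the solution remains in the box. The equation for $g$ is
\[
g_s=i\bigl(\Delta g+F_\lambda(W+g)-f(W)\bigr)-i\theta_s(W+g)+\tfrac{\lambda_s}\lambda\Lambda(W+g).
\]
Pairing with $\zeta_j$ gives $|\theta_s|+|\lambda_s/\lambda|\lesssim\varrho$. Pairing with $iY_\mp$ then gives
\[
\partial_sa_\pm=\pm e_0a_\pm+o(\varrho)\qquad(\varrho\to0).
\]

Hence the solution can leave the box only through a face $a_+=\pm3\vartheta\varrho$, and it does so transversally. By continuous dependence, the two corresponding sets of parameters $c$ are relatively open. They are also disjoint. If every solution left the box during its lifespan, these sets would cover $[-2\vartheta,2\vartheta]$ and contain one endpoint each. This contradicts connectedness, so some solution is trapped.

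For the last assertion, take the segment joining radial $C_c^\infty$ approximations of the two endpoints, and apply Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

\appendix

\section{Construction of the profile}\label{A:prof}

\begin{proof}[Proof of Lemma~\ref{L:prof}]
Choose a smooth $\omega\le1$ with $\omega=1$ near $0$ and $\omega=-d(2d-2)r^{-2}$ for $r\ge1$. Then $\omega\le r^{-2}<\nu^2r^{-2}$. By Hardy's inequality, the radial equation $\Delta g+\omega g=0$ has positive solutions $\Theta_0$ and $r^{2-d}\Theta$ with
\[
\Theta_0(0)=\Theta(0)=1,\qquad\Theta_0\sim\jb r^d,\qquad\Theta\sim\jb r^{-d}.
\]
Near zero these are given by Bessel functions. For $j\ge1$, both $(r\partial_r)^j\log\Theta_0$ and $(r\partial_r)^j\log\Theta$ are $O(\min\{r^2,1\})$.

We take $\kappa$ as the parameter and $b=\lambda^\sigma$ as an unknown. We seek $Q=\Theta(\kappa r)W\phi$, where $\phi\in C_b([0,\infty))$ is close to $1$ and $\phi(0)=1$. Inverting $-\Delta-\kappa^2\omega(\kappa\cdot)$ turns \eqref{Qeq} into
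\[
\phi=\cT_{p,\kappa}\phi^{p+1}-b\,\cT_{q,\kappa}\phi^{q+1}.
\]
With $r_<=\min\{r,r'\}$ and $r_>=\max\{r,r'\}$, the kernel of $\cT_{\alpha,\kappa}$ is
\[
\frac{r_>^{2-d}\,W(r')^{1+\alpha}\,r'^{\,d-1}}{(d-2)W(r)}\cdot\frac{\Theta_0(\kappa r_<)\,\Theta(\kappa r_>)\,\Theta(\kappa r')^{1+\alpha}}{\Theta(\kappa r)} .
\]
The second factor is $1+O(\min\{\kappa^2r'^2,1\})$, and the error bound persists under $\kappa\partial_\kappa$. Also $W^{1+\alpha}\lesssim\jb r^{-d-2/5}$. Hence $\cT_{\alpha,0}$ is compact on $C_b$, and $(\kappa\partial_\kappa)^j(\cT_{\alpha,\kappa}-\cT_{\alpha,0})\to0$ in norm for each $j\ge0$.

At $\kappa=0$ we have the solution $(b,\phi)=(0,1)$. The linearized system, including the condition at $r=0$, is Fredholm of index zero. An element $(b_1,g/W)$ of its kernel satisfies $\cL g=b_1W^{q+1}$ and $g(0)=0$. Since
\[
(W^{q+1},\Lambda W)=-\tfrac\sigma{q+2}\|W\|_{q+2}^{q+2}\ne0,
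\]
we get $b_1=0$ and then $g=0$. The implicit function theorem now gives a solution with $(\kappa\partial_\kappa)^j(b,\phi-1)\to0$ for each $j\ge0$. Interior estimates on $B_1$ and on dyadic annuli give the bounds on spatial derivatives.

Pairing \eqref{Qeq} with $\Lambda Q$ yields
\[
\tfrac{\sigma b}{q+2}\int Q^{q+2}=\kappa^2\int\bigl(\omega+\tfrac12r\omega'\bigr)(\kappa y)\,Q^2 .
\]
By dominated convergence, $(\kappa\partial_\kappa)^j(\kappa^2/b-c_0)\to0$ for each $j\ge0$. We may therefore solve $b(\kappa)=\lambda^\sigma$ for $\kappa$. This proves (i), and all of (ii) except the bound on $g=Q-W$.

For that bound, note that $g(0)=0$ and
\[
\cL g=O(\kappa^2W)+o(1)\jb y^{-2}|g| .
\]
The operator $(-\Delta)^{-1}$ maps functions that are $O(W)$ to functions that are $O(\jb y^2W)$. On the space of continuous radial functions that are $O(\jb y^2W)$, the operator $1-(p+1)(-\Delta)^{-1}W^p$ is Fredholm. It is injective on $\{g(0)=0\}$, hence bounded below there. Thus $|g|\lesssim\kappa^2\jb y^2W$.

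Finally, let $c_W=\lim_{r\to\infty}r^{d-2}W$ and $G=c_Wr^{2-d}\Theta$. Then $\psi_\lambda\to\psi=(1-\omega)G$. Since $(d-2)|\mathbb S^{d-1}|c_W=\int W^{p+1}$, we have
\[
(\Delta+1)G=\psi-\Bigl(\int W^{p+1}\Bigr)\delta_0 ,
\]
where $\delta_0$ is the Dirac mass. As $G\in L^1$, the transform $\hat\psi(\xi)=\int e^{-ix\cdot\xi}\psi\,dx$ equals $\int W^{p+1}$ on $|\xi|=1$. Therefore
\[
2\int_0^\infty(\psi,e^{is(\Delta+1)}\psi)\,ds=\frac{\pi}{(2\pi)^d}\int_{|\xi|=1}|\hat\psi|^2=\Gamma.\qedhere
\]
\end{proof}

\section{Local decay}\label{A:dec}

We first exclude nonzero real frequencies. The absence of nonzero embedded eigenvalues for this operator is due to T.~Kim \cite{TK2}. We give a direct proof of the radial statement that we need.

\begin{lemma}\label{L:emb}
Let $\mu>0$. Let $w_\pm$ be radial with $\rho w_\pm\in L^2$, and suppose that
\[
w_\pm=(-\Delta\mp\mu-i0)^{-1}\,W^p\bigl((1+\tfrac p2)w_\pm+\tfrac p2\bar w_\mp\bigr).
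\]
Then $w_\pm=0$.
\end{lemma}

\begin{proof}
The pair $(v_1,v_2)=r^{\frac{d-1}2}(w_+,\bar w_-)$ solves a real symmetric second-order system. At infinity this system is an $O(r^{-2})$ perturbation of $v_1''=-\mu v_1$, $v_2''=\mu v_2$. The radial Green functions give $v_1=c_+e^{i\sqrt\mu r}+o(1)$ and $v_2=o(1)$, together with first derivatives.

The constant $\operatorname{Im}(\bar v_1v_1'+\bar v_2v_2')$ vanishes at $r=0$, so $c_+=0$. By Levinson's theorem, the solutions that tend to zero are the multiples of one real solution, asymptotic to $e^{-\sqrt\mu r}(0,1)$.

Suppose that $(w_+,w_-)\ne0$. After multiplication by a constant, $a=w_++\bar w_-$ and $c=\bar w_--w_+$ are then real, smooth, exponentially decaying and positive near infinity. They satisfy
\[
\Delta a+(p+1)W^pa=\mu c,\qquad\Delta c+W^pc=\mu a .
\]
Set $M(r)=\int_r^\infty aW\,r'^{\,d-1}dr'$. Then $\mu M=-r^{d-1}W^2(c/W)'$, so $M(0)=0$. Let $r_1\ge0$ be the largest zero of $M$. On $(r_1,\infty)$ we have $M>0$, and hence $c>0$. Also $r_1^{d-1}a(r_1)\le0$.

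The function $\xi=-\Lambda W/W$ is strictly increasing. Suppose that $\xi(r_1)\ge0$. Then $\xi W$ is a positive null solution of $\Delta+(p+1)W^p$ on $(r_1,\infty)$, and
\[
r^{d-1}(\xi W)^2\Bigl(\frac a{\xi W}\Bigr)'=-\mu\int_r^\infty c\,\xi W\,r'^{\,d-1}dr'<0 .
\]
So $a>0$ on $(r_1,\infty)$, which contradicts $M(r_1)=0$.

Suppose instead that $\xi(r_1)<0$. Let $H=(\xi-\xi(r_1))W$. It is positive on $(r_1,\infty)$, and $\Delta H+(p+1)W^pH=p|\xi(r_1)|W^{p+1}$. Green's formula gives
\[
0<\mu\int_{r_1}^\infty cH\,r^{d-1}dr=r_1^{d-1}a(r_1)H'(r_1)+p|\xi(r_1)|\int_{r_1}^\infty M\,(W^p)'\,dr\le0,
\]
which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:dec}]
Let $\cH$ be the real Hilbert space of radial functions with $\|v\|_\cH^2=\sum_{j\le k}\|\rho\nabla^jv\|_2^2$. We have $\|v\|_\cH\lesssim\|\nabla^kv\|_X$, and $\|\rho^{-1}\nabla^j\cV_Rv\|_2\lesssim_R\|v\|_\cH$ for $j\le k$.

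\textbf{Step 1.} We first treat constant parameters. On $L^2(\R;\cH)$ let
\[
\cK_Rv(s)=\int_{-\infty}^se^{i(s-s')\Delta}\cV_Rv(s')\,ds'.
\]
By \eqref{disp}, the kernel has norm $O_R(\jb{s-s'}^{-2})$. It is compact and norm continuous for $s>s'$. Indeed, $\rho e^{is\Delta}\rho$ is a uniform limit of operators with compactly supported weights, and these are Hilbert--Schmidt for $s\neq0$. So, on the complexification of $\cH$, the Fourier symbol of $\cK_R$ is compact, is norm continuous, and vanishes at infinity.

For $R'>R$ we have $\||y|\nabla((\chi_{R'}-\chi_R)Z)\|_2\lesssim R^{-1/2}$. Also $\|v\|_\cH\lesssim\|\nabla v\|_X$ for both values of $k$. Thus \eqref{str} gives $\|\cK_{R'}-\cK_R\|\lesssim R^{-1/2}$. The limit $\cK_\infty$ therefore has a symbol with the same three properties.

We claim that the symbol of $1-\cK_\infty$ is injective at every real frequency. A null vector gives a function $v=e^{-i\mu s}v_++e^{i\mu s}v_-$, with $\mu\ge0$ and $v_\pm\in\cH$, such that $v=\cK_\infty v$. It solves
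\[
v_s=i\cL v-\Pi(v)\cdot Z .
\]
Hence $\partial_s(v,\zeta_j)=-(v,\zeta_j)$, and boundedness forces $(v,\zeta_j)=0$. If $\mu=0$, Lemma~\ref{L:ell}(i) gives $v=0$.

If $\mu>0$, let $n(s)$ be the primitive of $\Pi(v)$ with mean zero, and set $w=v+n\cdot Z$. We have
\[
(\partial_s-i\Delta)(n\cdot\chi_RZ)=\Pi(v)\cdot\chi_RZ+if'(W)(n\cdot\chi_RZ)-in\cdot\cL(\chi_RZ),
\]
and $\||y|\cL(\chi_RZ)\|_2\to0$. Letting $R\to\infty$ gives
\[
w(s)=\int_{-\infty}^se^{i(s-s')\Delta}\,if'(W)w(s')\,ds'.
\]
For the two Fourier components of $w$, this is the system of Lemma~\ref{L:emb}. So $w=0$. Then $n_j=-(v,\zeta_j)=0$, and $v=0$.

By the Fredholm alternative and Plancherel's theorem, we conclude that
\begin{equation}\label{inv}
\|v\|_{L^2_s\cH}\lesssim\|(1-\cK_R)v\|_{L^2_s\cH}\qquad\text{uniformly for large }R.
\end{equation}

\textbf{Step 2.} Now let the parameters vary. Put $v=\lambda^{1-k}\tilde z$ and $v_0=\lambda^{1-k}\tilde g$, extended by zero outside $s(I)$. Then $\|v_0\|_{L^2_s\cH}\lesssim\|\nabla^kg\|_{L^2_tX}$. On $s(I)$ the equation reads $v=v_0+\cK v$, where $\cK$ is the rescaled Duhamel operator. We compare $\cK$ with $\cK_R$ on $L^2(s(I);\cH)$, taking $L$ large and then $\delta_R\le1/L$ small.

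For $s-s'\le L$, both kernels are $O_R(1)$. They differ by a phase, a scalar factor, a dilation and a change of the time argument, all of which tend to the identity as $\delta_R\to0$. By the Hilbert--Schmidt approximation above, their difference tends to zero in norm, uniformly for $1/L\le s-s'\le L$.

For $s-s'\ge L$, we have $t-t'\gtrsim L(\lambda(t)^2+\lambda(t')^2)$. Let $a=\lambda^{-1}\|v\|_\cH$, so that $\|a\|_{L^2(dt)}=\|v\|_{L^2_s\cH}$. By \eqref{disp} and scaling, this part of $\lambda^{-1}\|\cK v\|_\cH$ is at most
\[
C_R\sum_{j=0}^k\int_{s-s'\ge L}\frac{\lambda(t)^{1-j}\lambda(t')^{1+j}}{(t-t')^2}\,a(t')\,dt'.
\]
By \eqref{ker}, its $L^2(dt)$ norm is $O_R(L^{-1})\|a\|_2$. Thus $\|\cK-\cK_R\|$ can be made as small as we wish, and \eqref{inv} gives
\[
\|v\|_{L^2_s\cH}\lesssim\|v_0\|_{L^2_s\cH}+\|\cK_Rv\|_{L^2((s_2,\infty);\cH)} .
\]

In the last term, the part of the kernel with $s-s'\notin[1/L,L]$ contributes $O_R(L^{-1})\|v\|_{L^2_s\cH}$. On $[1/L,L]$ the kernel is a norm-compact family of compact operators. So for every $\epsilon>0$,
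\[
\|e^{is\Delta}\cV_Rv\|_\cH\le\epsilon\|v\|_\cH+C_{\epsilon,L,R}\|\rho v\|_{H^{-1}}\qquad(1/L\le s\le L).
\]
This part involves only $s'\in[s_2-L,s_2]$. Absorbing the small terms, we obtain
\[
\|v\|_{L^2_s\cH}\lesssim\|\nabla^kg\|_{L^2_tX}+C_R\|\rho v\|_{L^2((s_2-L,s_2);H^{-1})} .
\]
Finally, $\||y|\nabla^k\cV_Rv\|_2\lesssim R^{\frac{1-k}2}\|v\|_\cH$. The proposition follows from \eqref{str}, with $L_R=L$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AIKN} T. Akahori, S. Ibrahim, H. Kikuchi and H. Nawa, \emph{Existence of a ground state and scattering for a nonlinear Schr\"odinger equation with critical growth}, Selecta Math. 19 (2013).
\bibitem{AMMZ} A. H. Ardila, Z. Ma, J. Murphy and J. Zheng, \emph{Threshold dynamics for the $4d$ mass-energy double critical NLS}, arXiv:2605.20715.
\bibitem{AMZ} A. H. Ardila, J. Murphy and J. Zheng, \emph{Threshold dynamics for the $3d$ radial NLS with combined nonlinearity}, preprint (2023).
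\bibitem{Bec} M. Beceanu, \emph{New estimates for a time-dependent Schr\"odinger equation}, Duke Math. J. 159 (2011).
\bibitem{CFR} L. Campos, L. G. Farah and S. Roudenko, \emph{Threshold solutions for the nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 38 (2022).
\bibitem{CMZ} X. Cheng, C. Miao and L. Zhao, \emph{Global well-posedness and scattering for nonlinear Schr\"odinger equations with combined nonlinearities in the radial case}, J. Differential Equations 261 (2016).
\bibitem{DM} T. Duyckaerts and F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009).
\bibitem{Jen} J. Jendrej, \emph{Construction of two-bubble solutions for the energy-critical NLS}, Anal. PDE 10 (2017).
\bibitem{JLX} J. Jendrej, X. Li and G. Xu, \emph{Construction of two-bubble solutions for the energy-critical NLS in dimension 6}, arXiv:2608.16186.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).
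\bibitem{KM} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006).
\bibitem{KK} K. Kim, \emph{Rigidity of smooth finite-time blow-up for equivariant self-dual Chern--Simons--Schr\"odinger equation}, preprint (2022).
\bibitem{TK1} T. Kim, \emph{Smooth radial quantized Type II blow-up for the three-dimensional energy-critical nonlinear Schr\"odinger equation}, arXiv:2610.26127.
\bibitem{TK2} T. Kim, \emph{Absence of non-threshold embedded eigenvalues for nonlinear Schr\"odinger equations}, arXiv:2610.26111.
\bibitem{LMR} S. Le Coz, Y. Martel and P. Rapha\"el, \emph{Minimal mass blow up solutions for a double power nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 32 (2016).
\bibitem{Luo} Y. Luo, \emph{On the sharp scattering threshold for the mass-energy double critical nonlinear Schr\"odinger equation via double track profile decomposition}, Ann. Inst. H. Poincar\'e C 41 (2024).
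\bibitem{MMYZZ} Z. Ma, C. Miao, K. Yang, X. Zhang and J. Zheng, \emph{Threshold and below-threshold dynamics for the energy-critical NLS: the higher-kinetic-energy regime}, arXiv:2610.22447.
\bibitem{MR} F. Merle and P. Rapha\"el, \emph{On a sharp lower bound on the blow-up rate for the $L^2$ critical nonlinear Schr\"odinger equation}, J. Amer. Math. Soc. 19 (2006).
\bibitem{MXZ} C. Miao, G. Xu and L. Zhao, \emph{The dynamics of the 3D radial NLS with the combined terms}, Comm. Math. Phys. 318 (2013).
\bibitem{NR} K. Nakanishi and T. Roy, \emph{Global dynamics above the ground state for the energy-critical Schr\"odinger equation with radial data}, Commun. Pure Appl. Anal. 15 (2016).
\bibitem{OP} C. Ortoleva and G. Perelman, \emph{Nondispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\R^3$}, Algebra i Analiz 25 (2013).
\bibitem{Per} G. Perelman, \emph{On the formation of singularities in solutions of the critical nonlinear Schr\"odinger equation}, Ann. Henri Poincar\'e 2 (2001).
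\bibitem{Sch} T. Schmid, \emph{Blow up dynamics for the 3D energy-critical nonlinear Schr\"odinger equation}, arXiv:2308.01883.
\bibitem{Sig} I. M. Sigal, \emph{Non-linear wave and Schr\"odinger equations I. Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153 (1993).
\bibitem{SW} A. Soffer and M. I. Weinstein, \emph{Resonances, radiation damping and instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999).
\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.
\bibitem{TVZ} T. Tao, M. Vi\c{s}an and X. Zhang, \emph{The nonlinear Schr\"odinger equation with combined power-type nonlinearities}, Comm. Partial Differential Equations 32 (2007).
\end{thebibliography}

\end{document}
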